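\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\LR}[1]{\langle #1\rangle}
\DeclareMathOperator{\sech}{sech}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[A one-pass theorem for the supercritical gKdV equation]{A one-pass theorem above the ground state for the supercritical generalized KdV equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the focusing generalized Korteweg--de Vries equation in the energy space, for every mass-supercritical odd power. We prove that a solution ejected from the soliton on the side of smaller gradient is global, never returns, and sends a fixed amount of kinetic energy to the left. Its energy may exceed that of the ground state. We also prove that the soliton has no homoclinic orbit on either side. The proof does not rely on scattering below the ground state. Instead, we show by analytic continuation that the tail of the unstable eigenfunction forces fast radiation, and by a localized virial inequality that this radiation cannot be absorbed again.
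\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
We consider real-valued solutions of
\begin{equation}\label{kdv}
 u_t+(u_{xx}+u^p)_x=0,\qquad u(0)\in H^1(\R),
\end{equation}
where, throughout the paper, $p\ge7$ is an odd integer. The problem is locally well posed \cite{KPV}. Each solution has a maximal interval $I(u)=(-T_-(u),T_+(u))$, and its $H^1$ norm diverges at a finite endpoint. Put
\[
 M(u):=\int u^2,\qquad D(u):=\int u_x^2,\qquad E(u):=\frac{D(u)}2-\int\frac{u^{p+1}}{p+1}.
\]
The mass $M$ and the energy $E$ are conserved. The ground state
\[
 Q(x):=(\sigma+1)^{1/(2\sigma)}\sech^{1/\sigma}(\sigma x),\qquad \sigma:=\frac{p-1}2,
\]
solves $Q''+Q^p=Q$ and generates the soliton $Q(x-t)$. Its mass, gradient and energy are denoted by $M_Q,D_Q,E_Q$. Any nonzero solution can be rescaled to have mass $M_Q$. The distance to the solitons of that mass is
\[
 d(\varphi):=\inf_{\pm,\ y\in\R}\|\varphi\mp Q(\cdot-y)\|_{H^1}.
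\]

The following facts are known.
\begin{itemize}
\item The soliton is unstable \cite{BSS,PW}. Combet \cite{Com} classified the solutions converging to it in one time direction. Jin, Lin and Zeng \cite{JLZ} constructed the invariant manifolds near it, which describe a solution until it leaves a small neighborhood.
\item If $M(u)=M_Q$, $E(u)<E_Q$ and $D(u(0))<D_Q$, then $u$ is global and $D(u(t))<D_Q$ for all $t$ \cite{FLP}. The variational barrier behind this result disappears when $E(u)>E_Q$.
\item Scattering is proved in \cite{Sc} in a part of that region, by means of Tao's monotonicity formula \cite{Tao}. The same paper shows that the formula fails strictly below the ground state for $p=7,9,11,13$.
\end{itemize}

Above the ground state, the first question is whether a solution that has left the soliton can come back to it. Nakanishi and Schlag \cite{NS1,NS2} excluded such returns for the Klein--Gordon and Schr\"odinger equations by their \emph{one-pass theorem}. See \cite{GN,LWZ} for the Zakharov system and for even solutions of the Boussinesq equation. For the mass-critical gKdV equation, the fate of exiting solutions follows from \cite{MMR,ZLL}. To our knowledge, the question has remained open for \eqref{kdv}, where the usual virial argument is not available. We answer it on the side of smaller gradient.

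\begin{thm}[One-pass]\label{main}
There is $c_*>0$, and for each $\delta>0$ there is $\epsilon>0$, with the following property. Let $u$ solve \eqref{kdv} and suppose that, for some $t_0<t_1$ in $I(u)$,
\[
 d(u(t_0))\le\epsilon,\qquad d(u(t_1))\ge\delta,\qquad D(u(t_1))<D_Q .
\]
Then $T_+(u)=\infty$, and for all $t\ge t_1$ we have $D(u(t))<D_Q$ and $d(u(t))>\epsilon$. Moreover,
\begin{equation}\label{escape}
 \liminf_{t\to\infty}d(u(t))\ge c_*,\qquad \liminf_{t\to\infty}\int_{x<-t/2}u_x(t,x)^2\,dx\ge c_* .
\end{equation}
\end{thm}

No symmetry or spatial decay is assumed. The theorem shows that the barrier $D=D_Q$ survives above the threshold in one direction.

\begin{cor}\label{cor}
For each $\delta>0$ there is $\epsilon>0$ with the following property. If $M(u)=M_Q$, $E(u)<E_Q+\epsilon$, and
\[
 D(u(t_0))\ge D_Q,\qquad D(u(t_1))\le D_Q-\delta
\]
for some $t_0<t_1$, then $T_+(u)=\infty$, $D(u(t))<D_Q$ for all $t\ge t_1$, and \eqref{escape} holds.
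\end{cor}

Exact returns are excluded on both sides.

\begin{thm}[No homoclinic orbit]\label{homo}
If $u$ is a global solution of \eqref{kdv} and $d(u(t))\to0$ as $t\to\pm\infty$, then $u=\pm Q(x-t-x_0)$ for some $x_0\in\R$.
\end{thm}

We do not prove that the solutions in Theorem \ref{main} scatter. Nor do we exclude approximate returns on the side $D>D_Q$, where blow-up is expected.

\medskip

Let us describe the proof. An ejected solution is close to a solution $U$ on the unstable manifold. Reductions to such a reference orbit also appear in \cite{MMR,Bq}. We need a property of $U$ that prevents return and is stable under perturbation.

The left tail of the unstable eigenfunction is an exponential solution of the Airy equation, whose envelope travels to the left at a speed $V_*$. We prove that $U$ cannot decay at a certain polynomial rate to the left of a line $x=-Vt$ with $V<V_*$. If it did, the decay would improve to an exponential one. A Laplace transform of $U$ would then extend holomorphically across a point where the tail produces a pole. Tails of eigenfunctions were used to produce radiation for wave equations in \cite{DKM,JLSX}, by finite speed of propagation, and \cite{JLSX} uses this radiation to prevent return. For gKdV, tails were used in \cite{MM2} to prove that collisions are inelastic.

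We then show that the integral of $\frac12u_x^2-\frac1{p+1}u^{p+1}-\frac V6u^2$ to the left of $x=-Vt$ is almost increasing, provided that $V\ge V_0$ for an explicit $V_0$. This combines the local conservation laws in the form of \cite{Tao} with moving weights as in \cite{MM1}. It does not require the solution to be small near the line. The two arguments fit together because $V_0<V_*$, which we deduce from a variational lower bound for the unstable eigenvalue.

\section{Notation}
We write $\LR{\cdot,\cdot}$ and $\|\cdot\|$ for the inner product and norm of $L^2(\R)$. Constants may depend on $p$ and on the speeds under consideration. Identities for $H^1$ solutions are justified by approximation with smooth solutions on compact time intervals.

The Pohozaev identities and the sharp Gagliardo--Nirenberg inequality \cite{W} give
\begin{gather}
 D_Q=\frac{\sigma}{\sigma+2}M_Q,\qquad 2E_Q=\Bigl(1-\frac2\sigma\Bigr)D_Q,\notag\\
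 2E(\varphi)\ge D(\varphi)\Bigl[1-\frac2\sigma\Bigl(\frac{M(\varphi)}{M_Q}\Bigr)^{\frac\sigma2+1}\Bigl(\frac{D(\varphi)}{D_Q}\Bigr)^{\frac\sigma2-1}\Bigr].\label{GN}
\end{gather}
Normalized optimizing sequences for this inequality converge to $\pm Q$ up to translations and subsequences \cite{Li}. Consequently,
\begin{equation}\label{var}
 (M,D,E)(\varphi_n)\to(M_Q,D_Q,E_Q)\quad\Longrightarrow\quad d(\varphi_n)\to0.
\end{equation}

The local conservation laws are
\begin{equation}\label{laws}
 (u^2)_t+(u^2)_{xxx}=j_x,\qquad e_t+e_{xxx}=k_x,
\end{equation}
where
\[
 e:=\frac{u_x^2}2-\frac{u^{p+1}}{p+1},\quad j:=3u_x^2-\frac{2p\,u^{p+1}}{p+1},\quad k:=\frac32u_{xx}^2-2pu^{p-1}u_x^2+\frac{u^{2p}}2.
\]
Since $p$ is odd, $j\le6e$.

Let $L:=-\p_x^2+1-pQ^{p-1}$. This is a P\"oschl--Teller operator. Its spectrum consists of a simple negative eigenvalue with an even eigenfunction, the simple eigenvalue $0$ with eigenfunction $Q'$, and $[1,\infty)$. By \cite{PW}, $\p_xL$ has exactly one positive eigenvalue $\mu$. We fix a real Schwartz eigenfunction $Z$.

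Write $Z=Z_e+Z_o$ for the decomposition into even and odd parts. Then $\p_xLZ_e=\mu Z_o$ and $\p_xLZ_o=\mu Z_e$, so $LZ_o\neq0$. Also $\LR{LZ,Z}=\LR{Z,Q}=0$. Hence
\begin{equation}\label{Zsign}
 -\LR{LZ_e,Z_e}=\LR{LZ_o,Z_o}>0.
\end{equation}
Since $L$ has only one negative eigenvalue, it is nonnegative on $\{LZ_e\}^\perp$ and $H^1$-coercive on $\{LZ_e,Q'\}^\perp$.

We use the following results of Combet \cite{Com}, stated after the reflection $(t,x)\mapsto(-t,-x)$.
\begin{itemize}
\item[(C1)] For each $A\in\R$ there is a solution $U^A$ such that, as $t\to-\infty$,
\[
 \|U^A(t,\cdot+t)-Q-Ae^{\mu t}Z\|_{H^1}\lesssim e^{2\mu t}.
\]
Every solution with $d(u(t))\to0$ as $t\to-\infty$ equals $\pm U^A(t,x-x_0)$ for some $A,x_0$. In particular, $U^0=Q(x-t)$ and $U^A(t+s,x+s)=U^{Ae^{\mu s}}(t,x)$.
\item[(C2)] The flow is weakly continuous. If solutions $u_n$ are uniformly bounded in $H^1$ on $[-T,0]$ and $u_n(0)\rightharpoonup u(0)$, then $u$ exists on $[-T,0]$ and $u_n(t)\rightharpoonup u(t)$ there.
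\end{itemize}

We have $\LR{Z,Q^p}\ne0$. Indeed, $LQ=(1-p)Q^p$ and $L\ge0$ on $\{LQ\}^\perp$. If $Z$ were in this subspace, it would minimize the quadratic form there. Then $LZ\in\R LQ$, and pairing with $Q$ would give $LZ=0$. Since
\[
 D(U^A(t))-D_Q=2Ae^{\mu t}\LR{Z,Q^p}+O(e^{2\mu t}),
\]
exactly one of $U^{1}$, $U^{-1}$ satisfies $D<D_Q$ near $t=-\infty$. We call it $U_*$. It has mass $M_Q$ and energy $E_Q$ and is not a soliton. By \eqref{var}, $D(U_*(t))$ never equals $D_Q$. Thus $U_*$ is global and $D(U_*(t))<D_Q$ on $\R$.

Finally, let $\nu>1$ solve $\nu^3-\nu=\mu$, and define
\begin{equation}\label{speeds}
 V_*:=2\nu^2-3,\qquad V_0:=\begin{cases}5/6,&p=7,\\ 6(\sigma-2)/(\sigma+2),&p\ge9.\end{cases}
\end{equation}

\section{Proof of the main theorems}
We state five propositions and deduce the theorems from them. The first one, proved in Section \ref{S:ej}, identifies the states at which solutions exit.

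\begin{prop}[Ejection]\label{P:ej}
There is $\delta_0>0$ such that the following holds for $0<\delta\le\delta_0$. Let $u_n$ be solutions on $[s_n,0]$ with $d(u_n(s_n))\to0$ and $d(u_n(t))\le\delta=d(u_n(0))$ on $[s_n,0]$. Then, up to a subsequence, signs and translations, $u_n(0)\to U^A(t_*)$ in $H^1$ for some $A\in\{\pm1\}$ and $t_*\in I(U^A)$.
\end{prop}

The second one, proved in Section \ref{S:speed}, compares the two speeds.

\begin{prop}[Speed of the tail]\label{P:speed}
We have $V_0<V_*$.
\end{prop}

The third one, proved in Section \ref{S:rad}, applies to both branches of the unstable manifold.

\begin{prop}[Radiation]\label{P:rad}
Suppose that $U^A$ is global and bounded in $H^1$, and that for some $V\in(0,V_*)$
\begin{equation}\label{nonrad}
 \|U^A(t)\|_{H^1(x<-Vt)}^2\lesssim(1+t)^{-1/2}\qquad(t\ge0).
\end{equation}
Then $A=0$.
\end{prop}

Fix $0\le\chi\in C_c^\infty(-1,1)$ with $\int\chi^2=1$, and let $\Psi(y):=\int_y^\infty\chi^2$. For $t>0$, define
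\[
 \cG_V[u](t):=\int\Bigl(e-\frac V6u^2\Bigr)\Psi\Bigl(\frac{x+Vt}{\sqrt t}\Bigr)dx.
\]
The last two propositions are proved in Sections \ref{S:vir} and \ref{S:pos}.

\begin{prop}[Localized virial inequality]\label{P:vir}
For each $V\ge V_0$ there are $\eta,C>0$, and for each $R_0>0$ there is $s_0>0$, with the following property. Let $u$ be a solution on $[0,T]$ satisfying
\[
 M(u)<M_Q+\eta,\quad E(u)<E_Q+\eta,\quad \max_{[0,T]}D(u)<D_Q+\eta,\quad \int_{x<-R_0}u(0)^2<\eta.
\]
Then $\cG_V[u](t)\ge\cG_V[u](s)-Cs^{-1/2}$ for $s_0\le s\le t\le T$.
\end{prop}

\begin{prop}[Positivity]\label{P:pos}
There is $V\in[V_0,V_*)$ such that $\cG_V[U_*](t)$ has a positive limit $g_*$ as $t\to\infty$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}]
Take $V$ and $g_*$ from Proposition \ref{P:pos}. Since $E_Q-VM_Q/6<0$, we have $\cG_V[u](t)\le C(d(u(t))+t^{-1/2})$ whenever $d(u(t))\le1$. Also $e\le u_x^2/2$ and $V>1/2$. Hence there are $c_*,s_1>0$ such that, for any solution and $t\ge s_1$,
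\begin{equation}\label{far}
 \cG_V[u](t)\ge\frac{g_*}2\quad\Longrightarrow\quad d(u(t))\ge c_*\ \text{ and }\ \int_{x<-t/2}u_x^2\ge c_*.
\end{equation}

We may assume that $\delta\le\delta_0$. Suppose that the conclusion fails for solutions $u_n$, times $t_0^n<t_1^n$ and $\epsilon_n\to0$. Let $s_n$ be the infimum of those $t\in[t_0^n,t_1^n]$ for which $D(u_n)<D_Q$ on $[t,t_1^n]$. Either $s_n=t_0^n$ or $D(u_n(s_n))=D_Q$. In both cases $d(u_n(s_n))\to0$, by \eqref{var}.

Apply Proposition \ref{P:ej} at the first time after $s_n$ at which $d(u_n)=\delta$. This time is at most $t_1^n$, and $D(u_n)<D_Q$ there. After using the symmetries, we obtain $u_n(t_*)\to U_*(t_*)$ with $t_*\le t_1^n$. Therefore $u_n\to U_*$ in $H^1$, uniformly on compact time intervals.

Choose $R_0$ with $\int_{x<-R_0}U_*(0)^2<\eta$. Then choose $s\ge\max(s_0,s_1,t_*)$ with $\cG_V[U_*](s)-Cs^{-1/2}>g_*/2$. For large $n$, both inequalities hold for $u_n$. In addition, $D(u_n)<D_Q$ and $d(u_n)\ge r$ on $[\min(0,t_*),s]$, with $r>0$ independent of $n$.

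Proposition \ref{P:vir} gives $\cG_V[u_n](t)\ge g_*/2$ for $t\ge s$, as long as $D(u_n)\le D_Q$. By \eqref{far}, $d(u_n(t))\ge c_*$ at those times. For large $n$, \eqref{var} then prevents $D(u_n(t))$ from reaching $D_Q$. Thus $u_n$ is forward global and satisfies all the conclusions, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
At some time in $[t_0,t_1)$ we have $D(u)=D_Q$, so $E(u)\ge E_Q$ by \eqref{GN}. By \eqref{var}, $d(u)$ is arbitrarily small at that time if $\epsilon$ is small. Since $d(u(t_1))\ge D_Q^{1/2}-(D_Q-\delta)^{1/2}$, Theorem \ref{main} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{homo}]
By (C1) we may assume that $u=U^A$. By (C1) in the other time direction, $u$ converges exponentially in $H^1$ to some $\pm Q(x-t-x_1)$ as $t\to\infty$. Hence \eqref{nonrad} holds with $V=V_0$. Propositions \ref{P:speed} and \ref{P:rad} give $A=0$.
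\end{proof}

\section{Ejection from the solitons}\label{S:ej}
We prove Proposition \ref{P:ej}. Continuous dependence implies $s_n\to-\infty$. We may assume that $\|u_n(0)-Q\|_{H^1}\le2\delta$ and $u_n(0)\rightharpoonup U(0)$ in $H^1$. By (C2), the solution $U$ exists for $t\le0$ and $u_n(t)\rightharpoonup U(t)$.

By the usual modulation argument, a solution that stays near the translates of $Q$ can be written as $u(t,\cdot+x(t))=Q+v(t)$, where $v\perp Q'$ and $|\dot x-1|\lesssim\|v\|_{H^1}\lesssim d(u)$. The centers of $u_n(t)$ are therefore bounded for each fixed $t$. It follows that $U(t)$ stays within $O(\delta)$ of the translates of $Q$ for all $t\le0$.

Let $S:=E+M/2$. The Brezis--Lieb lemma gives
\[
 S(Q)+o(1)=S(u_n(0))=S(U(0))+S(u_n(0)-U(0))+o(1).
\]
Since $S\ge0$ near $0$, we obtain $S(U)\le S(Q)$.

Now modulate $U$, and put $\lambda_\pm:=\LR{v,L(Z_e\mp Z_o)}$. The equation for $v$ is
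\[
 v_t=\p_xLv+(\dot x-1)(Q+v)_x-\p_x\bigl[(Q+v)^p-Q^p-pQ^{p-1}v\bigr],
\]
so $\dot\lambda_\pm=\pm\mu\lambda_\pm+O(\|v\|_{H^1}^2)$. We also have
\[
 0\ge S(U)-S(Q)=\tfrac12\LR{Lv,v}+O(\|v\|_{H^1}^3).
\]
The coercivity of $L$ yields $\|v\|_{H^1}^2\lesssim\lambda_+^2+\lambda_-^2$. For small $\delta_0$ it follows that
\[
 \frac d{dt}(\lambda_+^2-\lambda_-^2)\ge\mu(\lambda_+^2+\lambda_-^2).
\]
Thus the bounded Lipschitz functions $\lambda_\pm$ belong to $L^2(-\infty,0)$, and $v(t)\to0$ as $t\to-\infty$.

In particular, $M(U)=M_Q$ and $E(U)=E_Q$. Convergence of the masses makes $u_n(0)\to U(0)$ strong in $L^2$, hence in $L^{p+1}$. Convergence of the energies then makes it strong in $H^1$. So $d(U(0))=\delta>0$, and (C1) completes the proof.\qed

\section{The speed of the tail}\label{S:speed}
We prove Proposition \ref{P:speed}. By \eqref{speeds}, the assertion is equivalent to
\begin{equation}\label{needmu}
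 \mu^2>\tfrac18(V_0+3)(V_0+1)^2.
\end{equation}

We first claim that, for every odd Schwartz function $y\perp Q'$,
\begin{equation}\label{ray}
 -\LR{Ly',y'}\le\mu^2\|y\|^2.
\end{equation}
Since $L\ge1$ on odd functions orthogonal to $Q'$, we can write $y=Lf$ with $f$ odd and $\LR{Lf,f}\le\|y\|^2$. We have $\LR{Ly',Z_e}=-\mu\LR{Lf,Z_o}$. By the nonnegativity of $L$ on $\{LZ_e\}^\perp$, \eqref{Zsign}, and the Cauchy--Schwarz inequality for $L$ on odd functions,
\[
 -\LR{Ly',y'}\le\frac{\LR{Ly',Z_e}^2}{-\LR{LZ_e,Z_e}}=\mu^2\frac{\LR{Lf,Z_o}^2}{\LR{LZ_o,Z_o}}\le\mu^2\LR{Lf,f}.
\]
This proves \eqref{ray}.

In the rest of this section let $b:=1/\sigma$ and $S:=\sech X$. We take $y(x)=Y(\sigma x)$, where
\[
 Y:=gS^{1/2},\qquad g:=X-cX^3.
\]
The condition $y\perp Q'$ reads $\int(1-3cX^2)S^{1/2+b}\,dX=0$. The probability density proportional to $S^{2z}$ has characteristic function $|\Gamma(z+i\xi/2)|^2/\Gamma(z)^2$, hence variance $\frac12\sum_{n\ge0}(n+z)^{-2}$. So we choose
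\begin{equation}\label{c}
 c=\frac23\Bigl[\sum_{n\ge0}\Bigl(n+\frac14+\frac b2\Bigr)^{-2}\Bigr]^{-1}.
\end{equation}
Then \eqref{ray} becomes
\begin{equation}\label{ray2}
 \mu^2\ge\frac{\sigma^4N}{I_0},\qquad N:=(1+b)(2+b)I_3-I_2-b^2I_1,
\end{equation}
where $\pi I_0,\pi I_1,\pi I_2,\pi I_3$ are the integrals of $Y^2$, $(Y')^2$, $(Y'')^2$ and $S^2(Y')^2$.

These integrals are elementary. We have
\[
 Y'=S^{1/2}\bigl(g'-\tfrac12g\tanh X\bigr),\qquad Y''=S^{1/2}\bigl(g''-g'\tanh X+\tfrac14(1-3S^2)g\bigr).
\]
For a polynomial $F$ and $n>0$, integration by parts gives
\[
 \int S^nF\tanh X=\frac1n\int S^nF',\qquad \int S^{n+2}F=\frac1{n(n+1)}\int S^n(n^2F-F'').
\]
Finally, $\pi^{-1}\int X^nS$ equals $1$, $\pi^2/4$, $5\pi^4/16$, $61\pi^6/64$ for $n=0,2,4,6$. With errors less than $2\cdot10^{-4}$ for $0\le c\le0.1$, we obtain
\begin{align*}
 I_0&=2.4674-60.881c+916.32c^2,& I_1&=0.5584-0.208c+46.05c^2,\\
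 I_2&=0.3683+3.120c+11.72c^2,& I_3&=0.3688-0.636c+2.02c^2.
\end{align*}
The sum in \eqref{c} exceeds $6.769$ for $\sigma=3$, exceeds $8.1$ for $\sigma\ge4$, and exceeds $11.2$ for $\sigma\ge11$. This gives the following bounds.
\[
\begin{array}{c|ccccc}
 &c\le&I_0\le&I_1\le&I_2\le&I_3\ge\\ \hline
 \sigma=3&0.0985&5.37&0.986&0.790&0.325\\
 4\le\sigma\le10&0.083&3.73&0.860&0.709&0.329\\
 \sigma\ge11&0.060&2.47&0.720&0.600&0.337
\end{array}
\]

If $\sigma=3$, then $N\ge0.111$ and $\mu^2>1.67$. The right side of \eqref{needmu} is $2783/1728<1.62$.

If $4\le\sigma\le10$, then $\sigma^2N\ge-0.051\sigma^2+0.987\sigma-0.531\ge2.6$, so $\mu^2\ge0.69\sigma^2$. The right side of \eqref{needmu} is less than $9$ for $\sigma=4,5$, and less than $22$ for $6\le\sigma\le10$.

If $\sigma\ge11$, then $N\ge0.074$ and $\mu^2>400$. The right side of \eqref{needmu} is less than $56$, because $V_0<6$. Thus \eqref{needmu} holds in every case.\qed

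\section{Radiation from the unstable manifold}\label{S:rad}
We prove Proposition \ref{P:rad}. Since $V_*>0$, we have $\nu^2>3/2$. The roots of $\kappa^3-\kappa+\mu$ are therefore $-\nu$, $\kappa_*$ and $\bar\kappa_*$, where
\begin{equation}\label{root}
 \kappa_*=a+i\sqrt{3a^2-1},\qquad a:=\frac\nu2>\frac12,\qquad \Re\kappa_*^3=-V_*a.
\end{equation}

\subsection{Expansion at negative times}
Let $\cX_\alpha$ be the space of continuous functions with finite norm $\sup e^{\alpha|x|}|f(x)|$. For $\zeta\ge\mu$, the polynomial $r^3-r+\zeta$ has one root $r_0\le-\nu$ and two nonreal roots $r_1,r_2$ with real part $-r_0/2\ge a$. The $L^2$ solution of $(\zeta-\p_x+\p_x^3)h=-f_x$ is $h=K_\zeta*f$, where
\begin{equation}\label{K}
 K_\zeta(x)=-\frac{r_0e^{r_0x}}{3r_0^2-1}\quad(x>0),\qquad K_\zeta(x)=\sum_{l=1,2}\frac{r_le^{r_lx}}{3r_l^2-1}\quad(x<0).
\end{equation}
This kernel is continuous. For $0<\alpha<a$ it satisfies $\|e^{\alpha|x|}K_\zeta\|_{L^1}\lesssim_\alpha\zeta^{-2/3}$ and $\|K_\zeta'\|_{L^1}\lesssim1$. Iterating the identity $Z=K_\mu*(pQ^{p-1}Z)$ shows that $Z\in\cX_\alpha$ for all $\alpha<a$.

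\begin{lem}\label{L:series}
There are functions $Z_n,G_n$, with $Z_1=Z$, such that
\begin{equation}\label{rec}
 Z_n=K_{n\mu}*G_n,\qquad \Bigl(Q+\sum_{n\ge1}z^nZ_n\Bigr)^p-Q^p=\sum_{n\ge1}z^nG_n.
\end{equation}
For each $\alpha\in[1/2,a)$ they satisfy $\|Z_n\|_{\cX_\alpha}+\|G_n\|_{\cX_{\alpha+1/2}}\le C_\alpha^n$. When $|A|e^{\mu t}$ is small,
\begin{equation}\label{series}
 U^A(t,\cdot+t)=Q+\sum_{n\ge1}A^ne^{n\mu t}Z_n.
\end{equation}
\end{lem}

\begin{proof}
The operator $B_nf:=K_{n\mu}*(pQ^{p-1}f)$ is compact on $\cX_\alpha$, and $\|B_n\|\to0$. For $n\ge2$, $1-B_n$ is injective, since $n\mu$ is not an eigenvalue of $\p_xL$. Its inverses are therefore uniformly bounded.

The function $G_n-pQ^{p-1}Z_n$ depends only on $Z_1,\dots,Z_{n-1}$. So \eqref{rec} determines $Z_n$ recursively, independently of $\alpha$. The series $\sum\|Z_n\|_{\cX_\alpha}z^n$ is majorized by the analytic solution of
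\[
 f=\|Z\|_{\cX_\alpha}z+C(f^2+\dots+f^p),\qquad f(0)=0.
\]
This bounds $Z_n$. The bound for $G_n$ follows because each of its terms is a product of some $Z_l$ with $p-1$ factors in $\cX_{1/2}$.

Since $\|Z_n\|_{H^{s+1}}\lesssim\|G_n\|_{H^s}$, the series \eqref{series} converges in every $H^s$. By \eqref{rec} it defines a solution of \eqref{kdv}, which is $U^A$ by (C1).
\end{proof}

From now on, $U=U^A$ satisfies the hypotheses of Proposition \ref{P:rad}. These hypotheses persist when $U$ is replaced by $U(t+s,x+s)$ with $s<0$. We may thus assume that \eqref{series} converges in $\cX_{1/2}$ for all $t\le0$.

\subsection{Exponential decay}
We split a test function into a slow part, which we propagate backward, and a fast part, which we propagate forward.

\begin{lem}\label{L:airy}
Let $v\in[V,V+1]$, $0<\theta\le1$ and $\tau>0$. Every $g$ supported in $x\le0$ with $\|g\|=1$ can be written as $g=g^-+g^+$, with $\|g^\pm\|\le1$, so that
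\[
 \|e^{-s\p_x^3}g^\pm\|_{L^2(x>-vs+\theta(\tau+|s|))}\le e^{-c\theta^2\tau}\qquad(\pm s\ge0).
\]
Here $c>0$ depends only on $V$.
\end{lem}

\begin{proof}
Let $\xi_0:=\sqrt{v/3}$. Define $g^-$ by applying to $g$ the Fourier multiplier
\[
 m(\xi):=\sqrt{\tau/\pi}\int_{-\xi_0}^{\xi_0}e^{-\tau(\xi-\xi')^2}d\xi',
\]
and let $g^+:=g-g^-$. The function $m$ is entire, $0\le m\le1$ on $\R$, and
\[
 |m(\xi+ir)|\le e^{\tau r^2-\tau(|\xi|-\xi_0)_+^2},\qquad |1-m(\xi+ir)|\le e^{\tau r^2-\tau(\xi_0-|\xi|)_+^2}.
\]
For $r>0$, conjugation by $e^{rx}$ replaces $\xi$ by $\xi+ir$, and $\|e^{rx}g\|\le1$. Moreover,
\[
 e^{rvs}\bigl|e^{is(\xi+ir)^3}\bigr|=\exp\bigl(3rs(\xi_0^2-\xi^2)+r^3s\bigr).
\]
If $6r|s|\le\tau$, maximizing in $\xi$ bounds the norm in the statement by
\[
 \exp\bigl(-r\theta(\tau+|s|)+\tau r^2+r^3|s|+6vr^2s^2/\tau\bigr).
\]
Take $r=\epsilon\theta\tau/(\tau+|s|)$ with $\epsilon\le1/6$. The exponent is at most $[-\epsilon+(2+6v)\epsilon^2]\theta^2\tau$, and a small $\epsilon$ gives the result.
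\end{proof}

\begin{lem}\label{L:exp}
For each $V_1>V$ there is $\gamma\in(0,1/2)$ such that
\[
 \|e^{-\gamma x}U(t)\|_{L^2\cap L^\infty}\lesssim e^{\gamma V_1t}\qquad(t\ge0).
\]
\end{lem}

\begin{proof}
For $0<\vartheta\le1$ and $y,\rho>0$, put
\[
 n(\vartheta,y):=\sup_{t\ge0}\|U(t)\|_{L^2(x<-(V+\vartheta)t-y)},\qquad N(\rho):=\sup_{\vartheta y\ge\rho}n(\vartheta,y).
\]
By \eqref{nonrad} and the continuity of $U$ in $L^2$, we have $N(\rho)\to0$ as $\rho\to\infty$. We claim that
\begin{equation}\label{iter}
 N(\rho)\le CN(9\rho/16)^2+Ce^{-c'\rho}.
\end{equation}

Fix $\vartheta,y$ and $t_0\ge0$. Put $\rho=\vartheta y$ and $t_1:=e^{c\rho/64}$. Let $g$ have norm one and support in $x\le-(V+\vartheta)t_0-y$. If $t_0\ge t_1$, then $|\LR{U(t_0),g}|\lesssim t_1^{-1/4}$ by \eqref{nonrad}.

If $t_0<t_1$, apply a translate of Lemma \ref{L:airy} with $\theta=\vartheta/8$, $v=V+\vartheta-\theta$ and $\tau=y/(4\theta)$. Write $g^\pm(t):=e^{-(t-t_0)\p_x^3}g^\pm$. For $t\ge0$ and $\pm(t-t_0)\ge0$, the norm of $g^\pm(t)$ outside
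\[
 \Omega_t:=\{x<-(V+3\vartheta/4)t-3y/4\}
\]
is at most $e^{-c\rho/32}$. Duhamel's formula gives
\[
 \LR{U(t_0),g}=\LR{U(0),g^-(0)}+\LR{U(t_1),g^+(t_1)}-\int_0^{t_0}\LR{(U^p)_x,g^-}\,dt+\int_{t_0}^{t_1}\LR{(U^p)_x,g^+}\,dt.
\]
The parts outside $\Omega_t$ contribute $O(t_1e^{-c\rho/32})$. Inside $\Omega_t$, the two endpoint terms are $O(e^{-3y/8})$ and $O(t_1^{-1/4})$. On the half-line $\Omega_t$ we have $\|U\|_{L^\infty}^2\le2\|U\|_{L^2}\|U_x\|_{L^2}$. Since $p\ge7$, \eqref{nonrad} yields
\[
 \|(U^p)_x\|_{L^2(\Omega_t)}\lesssim\|U\|_{L^2(\Omega_t)}^3\|U_x\|_{L^2(\Omega_t)}^4\lesssim N(9\rho/16)^2(1+t)^{-5/4}.
\]
As $y\ge\rho$ and $N$ is nonincreasing, \eqref{iter} follows.

Choose $\rho_0$ so large that $N(9\rho_0/16)\le(2C)^{-1}e^{-1}$ and that $Ce^{-c'\rho}\le(4C)^{-1}e^{-\rho/\rho_0}$ for $\rho\ge\rho_0$. Because $2\cdot9/16>1$, induction in \eqref{iter} gives $N(\rho)\le(2C)^{-1}e^{-\rho/\rho_0}$ for all $\rho\ge9\rho_0/16$.

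Hence $\|U(t)\|_{L^2(x<-V_1t-y)}$ decays exponentially in $y$, uniformly in $t$. By the $H^1$ bound, so does the $L^\infty$ norm. The lemma follows for small $\gamma$.
\end{proof}

\subsection{Analytic continuation}
Fix $V_1\in(V,V_*)$ and the corresponding $\gamma$. Then fix $\alpha\in[1/2,a)$ with $\alpha+\gamma>a$. Move the time origin backward again, so that $|A|C_\alpha<1$. The estimate of Lemma \ref{L:exp} persists with the same $\gamma$, by the bound in $\cX_{1/2}$ on the added time interval.

Put $h:=U-Q(x-t)$ and $G:=U^p-Q(x-t)^p$. Then
\[
 h_t+h_{xxx}=-G_x,\qquad |G|\lesssim\bigl(|U|+Q(x-t)\bigr)|h|,\qquad h(0)\in\cX_\alpha.
\]
For $0<\beta<\alpha$ and $W\ge V_1$, consider the property
\[
 P(\beta,W):\qquad \|e^{-\beta x}h(t)\|\lesssim e^{\beta Wt}\quad(t\ge0).
\]
We know $P(\gamma,V_1)$. By interpolation, $P(\beta,W)$ implies the same bound for all exponents in $[0,\beta]$. By Lemma \ref{L:exp}, it also implies
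\begin{equation}\label{Gbd}
 \|e^{-qx}G(t)\|\lesssim e^{qWt}\qquad(0\le q\le\beta+\gamma).
\end{equation}
Write $\hat f(\kappa):=\int e^{-\kappa x}f(x)\,dx$, and let
\[
 \Omega_W:=\{\Re\kappa>0,\ \Re\kappa^3<-W\Re\kappa\}=\{q+i\xi:\ q>0,\ 3\xi^2-q^2>W\}.
\]

\begin{lem}\label{L:cont}
Assume $P(\beta,W)$, and put $\beta_1:=\min(\beta+\gamma,\alpha)$. Then
\begin{equation}\label{vanish}
 \hat h(0,\kappa)=\kappa\int_0^\infty e^{\kappa^3s}\hat G(s,\kappa)\,ds\qquad(\kappa\in\Omega_W,\ \Re\kappa<\beta_1).
\end{equation}
The right side is holomorphic on $\Omega_W\cap\{\Re\kappa<\beta+\gamma\}$. Moreover, $P(\beta',W')$ holds for all $\beta'\in(0,\beta_1)$ and $W'>W$.
\end{lem}

\begin{proof}
Split the integral defining $\hat h$ at $x=-Wt$. The Cauchy--Schwarz inequality gives $|\hat h(t,\kappa)|\lesssim e^{Wt\Re\kappa}$, locally uniformly for $0<\Re\kappa<\beta$. The same bound holds for $\hat G$ when $0<\Re\kappa<\beta+\gamma$, which proves the holomorphy. The equation for $h$ gives
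\begin{equation}\label{forward}
 e^{\kappa^3t}\hat h(t,\kappa)=\hat h(0,\kappa)-\kappa\int_0^te^{\kappa^3s}\hat G(s,\kappa)\,ds.
\end{equation}
Letting $t\to\infty$, we obtain \eqref{vanish} when $\Re\kappa<\beta$. Both components of $\Omega_W\cap\{\Re\kappa<\beta_1\}$ meet that strip. So \eqref{vanish} follows by analytic continuation.

Formula \eqref{forward} extends $\hat h(t,\cdot)$ holomorphically to $0<\Re\kappa<\beta_1$. We estimate the extension on a line $\Re\kappa=q$, uniformly for $q$ in compact subsets of $(0,\beta_1)$.

If $\kappa\notin\Omega_{W'}$, then $\kappa$ is bounded and $-\Re\kappa^3\le qW'$. Hence
\[
 |\hat h(t,\kappa)|\lesssim e^{qW't}|\hat h(0,\kappa)|+\int_0^te^{qW'(t-s)}|\hat G(s,\kappa)|\,ds.
\]
If $\kappa\in\Omega_{W'}$, then \eqref{vanish} and \eqref{forward} give $\hat h(t,\kappa)=\kappa\int_t^\infty e^{\kappa^3(s-t)}\hat G(s,\kappa)\,ds$. With $W'':=(W+W')/2$, we have $-\Re\kappa^3-qW''\gtrsim|\kappa|^2$ there. By Cauchy--Schwarz,
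\[
 |\hat h(t,\kappa)|^2\lesssim\int_t^\infty e^{-2qW''(s-t)}|\hat G(s,\kappa)|^2\,ds.
\]
Plancherel's theorem and \eqref{Gbd} now bound the $L^2$ norm of $\hat h(t,\cdot)$ on the line by $Ce^{qW't}$. The Paley--Wiener theorem for a strip gives $P(q,W')$.
\end{proof}

\subsection{The pole}
Suppose that $A\ne0$. After finitely many applications of Lemma \ref{L:cont}, we reach $P(\beta,W)$ with $\beta+\gamma>a$ and $W<V_*$. By \eqref{root}, $\kappa_*\in\Omega_W$. Thus the right side of \eqref{vanish} is holomorphic near $\kappa_*$.

On the other hand, Lemma \ref{L:series} gives, for $0<\Re\kappa<\alpha$,
\[
 \hat h(0,\kappa)=-\kappa\sum_{n\ge1}\frac{A^n\hat G_n(\kappa)}{\kappa^3-\kappa+n\mu}.
\]
This series is meromorphic on $0<\Re\kappa<\alpha+\gamma$. It has no pole with $\Re\kappa<a$, and the sum over $n\ge2$ is holomorphic near $\kappa_*$. Continue \eqref{vanish} to $\Omega_W\cap\{\Re\kappa<a\}$ and let $\kappa\to\kappa_*$. The term $n=1$ must stay bounded, so $\hat G_1(\kappa_*)=0$. Since $G_1=pQ^{p-1}Z$ is real, $\hat G_1(\bar\kappa_*)=0$ as well.

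In the formula $Z=K_\mu*G_1$, these two identities allow us to replace the integrals over $(x,\infty)$ by minus the integrals over $(-\infty,x)$. By \eqref{K},
\[
 e^{-ax}|Z(x)|\le C\int_{-\infty}^xQ(y)^{p-1}e^{-ay}|Z(y)|\,dy.
\]
The integral converges, and $Q^{p-1}\in L^1$. Gronwall's inequality gives $Z=0$, a contradiction. This proves Proposition \ref{P:rad}.\qed

\section{Localized virial inequality}\label{S:vir}
We prove Proposition \ref{P:vir}. Put
\[
 \lambda:=\frac V3,\qquad m:=\frac{6E_Q}{V_0M_Q}=\begin{cases}18/25,&p=7,\\ 1/2,&p\ge9.\end{cases}
\]
We first show that, up to small errors, at most the fraction $m$ of the mass can keep up with the line $x=-Vt$. This will be enough to control the focusing terms in the flux.

\subsection{Mass and energy on the left}
For small $\eta$, and for any half-line $J$ with endpoint $x_0$,
\begin{equation}\label{half}
 \int_Je\ge-Cu(x_0)^2.
\end{equation}
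To see this, extend $u|_J$ by $u(x_0)e^{-|x-x_0|}$. This adds at most $u(x_0)^2/2$ to each of $M$, $D$ and $E$. If $|u(x_0)|$ is below a fixed constant, the extension has nonnegative energy by \eqref{GN}, because $\sigma>2$. Otherwise \eqref{half} follows from the $H^1$ bound.

Choose $\phi\in C_c^\infty(-1,0)$ that rises monotonically to $1$ and then falls monotonically, with $\int\phi\ge1-\eta$. Fix $t$ and put $\ell:=(V-\eta)t$. The function $1-\phi(x/\ell)$ is a sum of two averages of indicators of half-lines, whose endpoints have densities $O_\eta(1/\ell)$. By \eqref{half}, $\int\phi(x/\ell)e\le E(u)+C_\eta/\ell$ at all times in $[0,T]$.

Let $\Phi(x):=\int_x^\infty\phi(y/\ell)\,dy$. By \eqref{laws} and $j\le6e$,
\[
 \frac d{ds}\int\Phi\,u(s)^2\le6E(u)+\frac{C_\eta}\ell.
\]
We have $\Phi\le\min(x_-,\ell)$, and $\Phi\ge(1-\eta)\ell$ for $x\le-\ell$. Integrating over $[0,t]$ gives
\[
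 \int_{x<-(V-\eta)t}u(t)^2\le mM_Q+C\eta\qquad(t\ge s_0),
\]
where $s_0$ depends on $\eta$ and $R_0$.

Increasing $s_0$, we can find $x_0\in[-Vt+\sqrt t,-(V-\eta)t]$ with $u(t,x_0)^2\le\eta$. Let $\varphi$ be the extension of $u(t)|_{x<x_0}$ described above. Using \eqref{half} on $x>x_0$, we obtain
\begin{equation}\label{piece}
 M(\varphi)\le mM_Q+C\eta,\qquad D(\varphi)\le D_Q+C\eta,\qquad E(\varphi)\le E_Q+C\eta.
\end{equation}

\subsection{A bound for the focusing terms}
Put $k_p:=\frac{p-1}{p+1}$ and $b_p:=\frac4{3(p+1)}$.

\begin{lem}\label{L:const}
If $\eta$ is small and $\varphi$ satisfies \eqref{piece}, then, with $\omega:=\varphi^{p-1}/\lambda$,
\[
 \Lambda:=\frac{D(\varphi)}\lambda\int\varphi^{p-3}\,\frac{k_p+\omega/6}{(1+b_p\omega)^2}\,dx\le1.45.
\]
\end{lem}

\begin{proof}
The bounds below depend continuously on $\eta$, so it suffices to prove $\Lambda\le1.44$ for $\eta=0$. Write $M=M(\varphi)$, $D=D(\varphi)$ and $\theta:=D/D_Q\le1$.

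Let $p=7$. Since $\frac23m^{5/2}<0.294$, \eqref{GN} gives $\theta(1-0.294\sqrt\theta)\le1/3$. This yields first $\theta\le0.473$ and then $\theta\le0.42$. Also $M_Q=4^{1/3}B(\frac13,\frac12)/3<2.23$, so $M_QD_Q=\frac35M_Q^2<3$. Hence $MD\le0.91$. The fraction in the integrand is at most $3/4$. By the Gagliardo--Nirenberg inequality $\int\varphi^4\le3^{-1/2}M^{3/2}D^{1/2}$ and $\lambda\ge5/18$,
\[
 \Lambda\le\frac{\sqrt3\,(MD)^{3/2}}{4\lambda}<1.36.
\]

Let $p\ge9$, so that $\sigma\ge4$. Now \eqref{GN} gives
\[
 \theta\le\frac{\sigma-2}{\sigma-2^{-\sigma/2}}\le\frac\sigma{\sigma+2},
\]
and therefore $MD\le D_Q^2/2$. The first integral of the equation for $Q$ gives
\[
 D_Q=Q(0)^2\int_0^1\sqrt{1-r^\sigma}\,dr\le(\sigma+1)^{1/\sigma}\Bigl(\frac\sigma{\sigma+1}\Bigr)^{1/2}.
\]
It follows that
\[
 X:=\frac{(MD)^{\sigma/2}}\lambda\le\frac{\sigma+1}{2^{\sigma/2}}\cdot\Bigl(\frac\sigma{\sigma+1}\Bigr)^{\sigma/2}\cdot\frac{\sigma+2}{2(\sigma-2)}\le\frac65,
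\]
because each of the three factors decreases for $\sigma\ge4$. Since $\|\varphi\|_{L^\infty}^4\le MD$, we have $\omega\le X$ and $\Lambda\le X(1+X/6)\le1.44$.
\end{proof}

\subsection{The flux}
Let $R:=\sqrt t$, $y:=(x+Vt)/R$ and $\chi=\chi(y)$. Put
\[
 g:=e-\frac\lambda2u^2,\qquad w:=u_{xx}+\lambda u+\frac23u^p,\qquad F:=\frac{u^{2p}}6+\lambda k_pu^{p+1}.
\]
By \eqref{laws},
\[
 \frac d{dt}\cG_V[u]=\frac1R\int\chi^2\Bigl(k-\frac\lambda2j-3\lambda g\Bigr)dx+\frac1{2R^2}\int y\chi^2g\,dx+O(R^{-3}).
\]
Direct computation gives
\begin{align*}
 k-\frac\lambda2j-3\lambda g&=\frac32w^2-F-\Bigl(\frac{3\lambda}2u^2+\frac{2u^{p+1}}{p+1}\Bigr)_{xx},\\
 g&=\frac14(u^2)_{xx}-\frac12uw+\Bigl(\frac13-\frac1{p+1}\Bigr)u^{p+1}.
\end{align*}
Integrating by parts, we obtain
\begin{equation}\label{dG}
 \frac d{dt}\cG_V[u]\ge\frac1R\Bigl(\frac32\|\chi w\|^2-\int\chi^2F\Bigr)-\frac C{R^2}\Bigl(\|\chi w\|+\int\chi^2F\Bigr)-\frac C{R^3}.
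\end{equation}

Consider $H:=u_x^2+\lambda u^2+b_pu^{p+1}$, which satisfies $H_x=2u_xw$. Since $u=\varphi$ on the support of $\chi$,
\[
 \|\chi H\|_{L^\infty}\le\frac12\int|(\chi H)_x|\le D(\varphi)^{1/2}\|\chi w\|+\frac CR.
\]
On this support, $H\ge\lambda\varphi^2(1+b_p\omega)$ and $F=\lambda\varphi^{p+1}(k_p+\omega/6)$. Hence
\[
 F\le H^2\,\frac{\varphi^{p-3}}\lambda\,\frac{k_p+\omega/6}{(1+b_p\omega)^2}.
\]
Lemma \ref{L:const} now gives $\int\chi^2F\le1.46\|\chi w\|^2+CR^{-2}$. Insert this in \eqref{dG}. For large $R$, Young's inequality yields $\frac d{dt}\cG_V[u]\ge-Ct^{-3/2}$. Integration in time completes the proof.\qed

\section{Positivity along the unstable manifold}\label{S:pos}
We prove Proposition \ref{P:pos}. For each $V\ge V_0$, Proposition \ref{P:vir} applies to $U_*$ on $[0,\infty)$. The bounded function $\cG_V[U_*]$ therefore has a limit $g_V$, and
\begin{equation}\label{upper}
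 \cG_V[U_*](t)\le g_V+Ct^{-1/2}\qquad(t\ge1).
\end{equation}
By Proposition \ref{P:speed}, we can fix $V_0<V_1<V_2<V_*$. Suppose that $g_{V_0}\le0$ and $g_{V_1}\le0$.

Let $\Psi_1(y):=\int_y^\infty\Psi$. With $R=\sqrt t$ and $y=(x+V_0t)/R$, put
\[
 J(t):=\int R\,\Psi_1(y)\,U_*(t,x)^2\,dx.
\]
This is finite. Indeed, $\int|x|U_*^2<\infty$ at early times by Lemma \ref{L:series}, and \eqref{laws} with truncated weights propagates this property. The function $\Psi_1+y\Psi$ is bounded. So \eqref{laws}, $j\le6e$ and \eqref{upper} give
\begin{align*}
 J'(t)&=\int\Psi(y)\,(j-V_0U_*^2)\,dx+\frac1{2R}\int(\Psi_1+y\Psi)\,U_*^2\,dx+O(R^{-2})\\
 &\le6\,\cG_{V_0}[U_*](t)+Ct^{-1/2}\le Ct^{-1/2}.
\end{align*}
Thus $J(t)\lesssim t^{1/2}$. For large $t$, the weight in $J$ is at least $(V_1-V_0)t/2$ on $x<-V_1t+\sqrt t$. Therefore
\[
 \int_{x<-V_1t+\sqrt t}U_*^2\lesssim t^{-1/2}.
\]

Since $U_*$ is bounded, the same estimate holds for $U_*^{p+1}$. Then \eqref{upper} with $V=V_1$ gives
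\[
 \int_{x<-V_1t-\sqrt t}(\p_xU_*)^2\lesssim t^{-1/2}.
\]
Hence $U_*$ satisfies \eqref{nonrad} with $V=V_2$, which contradicts Proposition \ref{P:rad}. So one of $g_{V_0}$, $g_{V_1}$ is positive.\qed

\end{document}
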